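\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\Nt}{\widetilde{N}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\dimo}{\noindent\emph{Proof:}\ }
\newcommand{\finedimo}{{\hfill$\square$\par\medskip}}

\title{A length--area proof of commensurability\\
for hyperbolic manifolds with geodesic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_1,N_2$ be complete finite-volume hyperbolic $n$-manifolds with
non-empty geodesic boundary, where $n\geqslant 3$ and the boundaries are
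compact if $n=3$. Frigerio proved that $N_1$ and $N_2$ are commensurable as
soon as their fundamental groups are quasi-isometric. We give an elementary
proof, which needs neither quasiconformal maps nor the coarse topology of
horospheres.

A quasi-isometry induces a homeomorphism of limit sets whose graph has zero
$(n-1)$-dimensional Hausdorff measure. A length--area estimate then shows that
the distances between the boundary hyperplanes of the universal coverings are
preserved. We also recover the quasi-isometric rigidity of $\pi_1(N_1)$.
\end{abstract}

\noindent
Two finitely generated groups are \emph{quasi-isometric} if their word metrics
agree up to bounded multiplicative and additive errors. Manifolds with a common
finite covering have quasi-isometric fundamental groups, and for some classes
of manifolds the converse holds. Schwartz~\cite{Sch} proved this for cusped
hyperbolic manifolds of dimension at least three, and Frigerio~\cite{Fri} for
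hyperbolic manifolds with geodesic boundary.

The known proofs of Frigerio's theorem go through quasiconformal analysis.
In~\cite{Fri}, Schwartz's lemma on quasi-flats shows that a quasi-isometry
respects the cusps. The map is extended over the horoballs, and then by
reflections to a quasi-isometry of $\matH^n$. Its trace at infinity is
quasiconformal, and it is shown to be M\"obius by means of almost everywhere
differentiability, Ahlfors' theorem on the measure of limit sets, and the
rigidity of $1$-quasiconformal maps. Bonk, Kleiner and Merenkov~\cite{BKM}
later proved that every quasisymmetry between Schottky sets of measure zero is
M\"obius; they also describe an earlier argument of Kapovich, Kleiner, Leeb and
Schwartz which covers compact manifolds. The theorem of~\cite{BKM} is the tool
used in recent work such as~\cite{HL,Kik}. It replaces the second half of
Frigerio's argument, but it relies on quasiconformal analysis too, including
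the Tukia--V\"ais\"al\"a extension theorem, and the cusps must still be dealt
with in order to produce a quasisymmetry.

We use none of these results. The map between the limit sets comes directly
from Floyd's metric on the groups, and we retain just one property of it: its
graph has measure zero. To see that such a map is M\"obius, we place two
peripheral spheres concentrically and compare the moduli of the annulus between
them and of the corresponding annulus in the target. The moduli turn out to be
equal. Hence the boundary hyperplanes of the two universal coverings have the
same Gram matrix, and linear algebra provides the isometry. Besides basic
hyperbolic geometry, the proof uses the Milnor--\v{S}varc lemma, the
Jordan--Brouwer theorem and the differentiation of measures.

\section{Preliminaries and statements}\label{prel:section}

In this section we fix our terminology, state the results, and indicate which
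ideas are borrowed.

\paragraph{Quasi-isometries}
Every group comes with a finite symmetric set of generators, the word length
$\|\gamma\|$ and the word distance $\|\gamma^{-1}\gamma'\|$. A map
$\varphi:\Gamma_1\to\Gamma_2$ is a \emph{$k$-quasi-isometry}, with
\emph{pseudo-inverse} $\psi:\Gamma_2\to\Gamma_1$, if both maps send points at
distance $t$ to points at distance between $t/k-k$ and $kt+k$, and both
compositions move every point by at most $k$.

\paragraph{Commensurability of hyperbolic manifolds}
Let $n\geqslant3$. We call $N$ \emph{admissible} if it is a connected complete
finite-volume hyperbolic $n$-manifold with non-empty geodesic boundary, and if
$\partial N$ is compact in case $n=3$. Orientability is not required. Two such
manifolds are \emph{commensurable} if they have a common finite Riemannian
covering.

\begin{teo}[{\cite[Theorem 1.1]{Fri}}]\label{main:teo}
Admissible $n$-manifolds with quasi-isometric fundamental groups are
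commensurable.
\end{teo}

\paragraph{Quasi-isometric rigidity}
We regard the universal covering $\Nt$ as a convex subset of $\matH^n$, and
$\Gamma=\pi_1(N)$ as a subgroup of the stabilizer $\Isom(\Nt)$ of $\Nt$ in
$\Isom(\matH^n)$. Let $d$ be the hyperbolic distance and $o\in\matH^n$ a
basepoint. We obtain the following sharper statement and its corollary, both
also due to Frigerio.

\begin{teo}\label{near:teo}
Let $N_1,N_2$ be admissible $n$-manifolds. For every $k$ there is $r$ with the
following property: for each $k$-quasi-isometry $\varphi:\Gamma_1\to\Gamma_2$
there is $g\in\Isom(\matH^n)$ such that $g(\Nt_1)=\Nt_2$ and
$d(g\gamma o,\varphi(\gamma)o)\leqslant r$ for all $\gamma\in\Gamma_1$.
\end{teo}

\begin{cor}\label{rigid:cor}
If $N$ is admissible and a finitely generated group $G$ is quasi-isometric to
$\Gamma$, then $G$ is a finite extension of a discrete subgroup of
$\Isom(\matH^n)$ commensurable with $\Gamma$.
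\end{cor}

\paragraph{Schottky sets}
Set $m=n-1\geqslant2$. As in~\cite{BKM}, a \emph{Schottky set} is the
complement in $S^m$ of three or more pairwise disjoint open round balls, whose
boundaries are its \emph{peripheral spheres}. We say that a map
$f:Y\to S^m$, with $Y\subset S^m$, has \emph{null graph} if for every
$\varepsilon>0$ the set $Y$ is a countable union of subsets $E_j$ with
\[
\sum\nolimits_j\big(\diam E_j+\diam f(E_j)\big)^m<\varepsilon .
\]
This means that the graph has zero $m$-dimensional Hausdorff measure, and it
forces $Y$ and $f(Y)$ to have measure zero. The condition passes to the inverse
of a bijection. It is preserved by composition on either side with M\"obius
maps, since these are biLipschitz.

\begin{teo}\label{schottky:teo}
A homeomorphism with null graph between Schottky sets in $S^m$, $m\geqslant2$,
is the restriction of a M\"obius map.
\end{teo}

\paragraph{Sources}
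Lemma~\ref{cauchy:lemma} is a case of a theorem of Floyd~\cite{Flo}, extended
to all dimensions by Tukia~\cite{Tuk}. We prove it by means of an observation
of Karlsson~\cite{Kar}. Floyd's metric has been applied to quasi-isometries
before, notably in~\cite{GP}. Lemmas~\ref{spheres:lemma}
and~\ref{extension:lemma} are essentially known~\cite{Fri,BKM}, repeated
reflection being Koebe's device, and the volume count in
Lemma~\ref{discrete:lemma} is the one in~\cite{Fri}. The length--area method is
Gr\"otzsch's. Our absolute continuity estimate imitates the classical one for
quasiconformal maps~\cite{Vai}, and reflected balls serve a related purpose in
the rigidity theory of circle domains~\cite{HS,NY}. What we have not found
elsewhere is the null graph criterion, and its direct proof through
Proposition~\ref{length:prop}. All the lemmas are proved below.

\section{Hyperbolic manifolds with geodesic boundary}\label{manifolds:section}

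Here we recall the shape of an admissible manifold $N$ and record three
estimates. The letters $C,c$ stand for positive constants that may change from
line to line.

\paragraph{Universal covering and cusps}
The following description is standard (see~\cite{Koj}, or the summary
in~\cite[Section 2]{Fri}). The set $\Nt$ is obtained from $\matH^n$ by removing
infinitely many disjoint open half-spaces. At infinity these give disjoint open
round balls $B_i\subset S^m$. The Schottky set
$\Lambda=S^m\setminus\bigcup B_i$ is both the boundary at infinity of $\Nt$ and
the limit set of $\Gamma$.

There is a countable $\Gamma$-invariant family of open horoballs with disjoint
closures (empty if $N$ is compact) whose complement $X$ in $\Nt$ has compact
quotient. For each of these horoballs $H$, the subset $\Nt\cap\partial H$ of
the Euclidean space $\partial H$ is either all of $\matR^{n-1}$ or a slab
$\matR^{n-2}\times[0,a]$. A subgroup $P\cong\matZ^q$ of $\Gamma$ acts on it
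cocompactly by translations, with $q=n-1$ or $q=n-2$ respectively. Slabs occur
only if $\partial N$ is non-compact, so admissibility gives $q\geqslant2$. We
write $|p|$ for the $\ell^1$-norm of $p\in\matZ^q$.

\paragraph{Shadows}
We work in the ball model, normalized so that its centre $o$ lies in $X$, and
denote by $|x-y|$ the Euclidean distance in the closed ball. Put
$s(\gamma)=e^{-d(o,\gamma o)}$, and let $\Sh_D(\gamma)$ be the set of
$\xi\in S^m$ such that the ray $[o,\xi)$ passes within distance $D$ of
$\gamma o$. We use two elementary facts.
\begin{itemize}
\item[(H1)] The hyperbolic $D$-ball about $\gamma o$ and the set
$\Sh_D(\gamma)$ have Euclidean diameter at most $C_D\,s(\gamma)$.
\item[(H2)] If a segment or ray of length at least $1$ passes within $D$ of
$o$, its endpoints satisfy $|x-y|\geqslant c_D>0$. Conversely, if
$|x-y|\geqslant\varepsilon$, it passes within $D_\varepsilon$ of $o$.
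\end{itemize}
Fix $D_0$ such that $X$ lies in the $D_0$-neighbourhood of $\Gamma o$. If
$\xi\in\Lambda$, the ray $[o,\xi)$ lies in $\Nt$, so it either ends in one
horoball or returns to $X$ at arbitrarily late times. Therefore:
\begin{itemize}
\item[(H3)] Every $\xi\in\Lambda$ is the centre of one of the horoballs, or
belongs to $\Sh_{D_0}(\gamma)$ for infinitely many $\gamma$.
\end{itemize}

\begin{lemma}\label{estimates:lemma}
We have
\[
{\rm (i)}\ \ s(\gamma)\leqslant C(1+\|\gamma\|)^{-2},\qquad
{\rm (ii)}\ \ \sum_{\gamma\in\Gamma}s(\gamma)^m<\infty,\qquad
{\rm (iii)}\ \ \|p\|\geqslant c|p|\ \text{ for } p\in P,
\]
where $c$ may depend on $P$.
\end{lemma}
\dimo
(i) Wherever $[o,\gamma o]$ crosses a horoball along a segment of length $t$,
replace that segment by the horospherical one with the same endpoints, which
lies in $X$ and has length $2\sinh(t/2)$. Since $2\sinh(t/2)$ is superadditive
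and at least $t$, the new path has length at most
$2\sinh(d(o,\gamma o)/2)\leqslant s(\gamma)^{-1/2}$. By the Milnor--\v{S}varc
lemma, $\gamma\mapsto\gamma o$ is a quasi-isometry to $X$ with its path metric.
So $1+\|\gamma\|\leqslant Cs(\gamma)^{-1/2}$.

(ii) The action of $\Gamma$ on $S^m\setminus\Lambda$ is free and properly
discontinuous, so some small ball $U\subset B_1$ has disjoint translates. The
conformal factor of $\gamma$ on $S^m$ is everywhere at least $s(\gamma)$. Hence
$\sum s(\gamma)^m\vol U\leqslant\vol S^m$.

(iii) Join $o$ to $po$ by a path in $X$ of length at most $C\|p\|$. The nearest
point projection to $\partial H$ commutes with $p$ and does not lengthen this
path. The projected path joins a point of $\partial H$ to its translate by $p$,
so its length is at least $c|p|$.
\finedimo

\section{Quasi-isometries and limit sets}\label{floyd:section}

We show that a quasi-isometry induces a homeomorphism of limit sets with null
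graph.

\paragraph{Floyd's metric}
Give length $(1+j)^{-2}$ to each edge of the Cayley graph lying at word distance
$j$ from $1$, and let $\delta$ be the resulting path distance on $\Gamma$. It
has the following properties.
\begin{itemize}
\item[(F1)] A $k$-quasi-isometry with $\|\varphi(1)\|\leqslant k$ is
$C_k$-Lipschitz for $\delta$. Indeed, the images of the ends of an edge at
distance $j$ from $1$ are joined by at most $2k$ edges, at distance at least
$j/k-4k$ from $1$.
\item[(F2)] $|\gamma o-\gamma'o|\leqslant C\delta(\gamma,\gamma')$. For
adjacent vertices this follows from (H1) and Lemma~\ref{estimates:lemma}(i),
and in general by summation.
\item[(F3)] A word geodesic at word distance $R$ from $1$ has $\delta$-length
at most $C/(1+R)$. Indeed, after $j$ steps from a vertex nearest to $1$, the
word length is at least $\max\{R,j-R\}\geqslant(R+j)/3$.
\end{itemize}

\begin{lemma}\label{visible:lemma}
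If $[o,\gamma o]$ passes within $D$ of $\eta o$, then
$\delta(\eta,\gamma)\leqslant C_D/(1+\|\eta\|)$.
\end{lemma}
\dimo
Discarding finitely many pairs $(\eta,\gamma)$, assume
$d(o,\gamma o)\geqslant1$. By (H2) we have
$|\eta^{-1}o-\eta^{-1}\gamma o|\geqslant c_D$. By (F2) and (F3), every word
geodesic from $\eta^{-1}$ to $\eta^{-1}\gamma$ then comes within some $R=R(D)$
of $1$. So a word geodesic from $1$ to $\gamma$ has a vertex $\eta'$ within $R$
of $\eta$. Its final part, from $\eta'$ to $\gamma$, and a word geodesic from
$\eta$ to $\eta'$ both stay at distance at least $\|\eta\|-R$ from $1$. Apply
(F3) to them.
\finedimo

\begin{lemma}\label{cauchy:lemma}
If $\gamma_jo\to\xi\in\Lambda$, then $(\gamma_j)$ is a Cauchy sequence for
$\delta$.
\end{lemma}
\dimo
If $\xi\in\Sh_{D_0}(\eta)$, then $[o,\gamma_jo]$ passes within $D_0+1$ of
$\eta o$ for large $j$, whence $\delta(\eta,\gamma_j)\leqslant C/(1+\|\eta\|)$.
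We are done if there are infinitely many such $\eta$.

Otherwise, by (H3), $\xi$ is the centre of a horoball $H$. For large $j$ the
segment $[o,\gamma_jo]$ enters $H$ and leaves it at a point
$x_j\in\Nt\cap\partial H$, and $d(o,x_j)\to\infty$. Choose $p_j\in P$ with
$d(p_jo,x_j)$ bounded. Then $|p_j|\to\infty$, and $\delta(p_j,\gamma_j)\to0$ by
Lemma~\ref{visible:lemma}. It is therefore enough to show that any two points
of $P=\matZ^q$ outside the cube $Q=[-R,R]^q$, where $R$ is a positive integer,
are at $\delta$-distance at most $C/R$.

By Lemma~\ref{estimates:lemma}(iii), a unit step of $\matZ^q$ taken at $p$
costs at most $C(1+|p|)^{-2}$. Bring each of the two points to $\partial Q$ by
steps which decrease the norm, at a cost of at most
$C\sum_{i\geqslant R}i^{-2}$. Since $q\geqslant2$, the resulting points are
joined within $\partial Q$ by at most $CR$ steps, each costing at most
$CR^{-2}$.
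\finedimo

\paragraph{Extending $\varphi$ to the limit set}
By Lemma~\ref{cauchy:lemma}, the map $\gamma o\mapsto\gamma$ is uniformly
continuous from the Euclidean distance to $\delta$. Indeed, a failure would
give two sequences of orbit points with a common limit, necessarily in
$\Lambda$, which stay $\delta$-apart; interlacing them would contradict the
lemma.

Now let $N_1,N_2$ be admissible, and let $\varphi:\Gamma_1\to\Gamma_2$ be a
$k$-quasi-isometry with pseudo-inverse $\psi$. After a left translation we may
assume $\varphi(1)=1$, so that $\|\psi(1)\|\leqslant k$. By the previous
paragraph, (F1) and (F2), the map $\gamma o\mapsto\varphi(\gamma)o$ is uniformly
continuous for the Euclidean distance. So it extends continuously to
\[
\overline\varphi:\Gamma_1o\cup\Lambda_1\to\Gamma_2o\cup\Lambda_2 ,
\]
and $\psi$ extends likewise. Moreover, \emph{$\overline\varphi$ and
$\overline\psi$ have a modulus of continuity which depends only on $k$}. Since
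$\varphi$ and $\psi$ are finite-to-one, the extensions send limit points to
limit points. By (H1),
\begin{equation}\label{inverse:eq}
|\overline\psi\,\overline\varphi(\gamma o)-\gamma o|\leqslant C_k\,s(\gamma),
\end{equation}
and similarly for the other composition. Thus
$f=\overline\varphi|_{\Lambda_1}$ is a homeomorphism onto $\Lambda_2$, with
inverse $\overline\psi|_{\Lambda_2}$.

For every $\gamma\in\Gamma_1$ all this applies, with the same $k$, to the pair
\[
\varphi_\gamma(\eta)=\varphi(\gamma)^{-1}\varphi(\gamma\eta),\qquad
\psi_\gamma(\eta)=\gamma^{-1}\psi(\varphi(\gamma)\eta).
\]
Hence the maps
$\overline\varphi_\gamma=\varphi(\gamma)^{-1}\circ\overline\varphi\circ\gamma$
and $\overline\psi_\gamma$ form equicontinuous families.

\begin{prop}\label{null:prop}
The homeomorphism $f:\Lambda_1\to\Lambda_2$ has null graph.
\end{prop}
\dimo
Let $E_\gamma=\Lambda_1\cap\Sh_{D_0}(\gamma)$. For $\xi\in E_\gamma$, the points
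$x=\gamma^{-1}o$ and $y=\gamma^{-1}\xi$ satisfy $|x-y|\geqslant c$ by (H2). The
map $\overline\psi_\gamma\overline\varphi_\gamma$ fixes $y$, and
by~\eqref{inverse:eq} it moves $x$ by at most $c/2$ if $\gamma$ lies outside a
certain finite set. For such $\gamma$, the equicontinuity of the
$\overline\psi_\gamma$ gives a uniform positive lower bound for the Euclidean
distance between
\[
\overline\varphi_\gamma(x)=\varphi(\gamma)^{-1}o\qquad\text{and}\qquad
\overline\varphi_\gamma(y)=\varphi(\gamma)^{-1}f(\xi).
\]
By (H2) again, $f(E_\gamma)\subset\Sh_D(\varphi(\gamma))$ with $D$ independent
of $\gamma$. Therefore (H1) yields
\[
\diam E_\gamma+\diam f(E_\gamma)\leqslant
C\big(s(\gamma)+s(\varphi(\gamma))\big).
\]
The fibres of $\varphi$ have bounded cardinality, so the $m$-th powers of these
numbers have finite sum by Lemma~\ref{estimates:lemma}(ii). Discarding finitely
many $\gamma$ makes the sum as small as we like. By (H3) the remaining
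$E_\gamma$ still cover all but countably many points of $\Lambda_1$, and we
cover those by singletons.
\finedimo

\section{Homeomorphisms of Schottky sets}\label{schottky:section}

This section contains the proof of Theorem~\ref{schottky:teo}, and is
independent of the preceding two. Let $f$ be a homeomorphism with null graph
from $\Lambda=S^m\setminus\bigcup B_i$ to $\Lambda'=S^m\setminus\bigcup B'_i$.
Both sets have measure zero. Being disjoint, the $B_i$ have diameters tending
to $0$, and so do the $B_i'$.

\paragraph{Homeomorphisms preserve the peripheral spheres}

\begin{lemma}\label{spheres:lemma}
After renumbering, $f(\partial B_i)=\partial B'_i$ for every $i$.
\end{lemma}
\dimo
First, $\Lambda\setminus\partial B_i$ is connected. To see this, normalize
$B_i$ to be the exterior of the unit ball of $\matR^m$, and join two points of
$\Lambda\setminus\partial B_i$ by a segment. Replace each chord in a ball $B_j$
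by an arc of $\partial B_j$ avoiding the possible point of tangency with
$\partial B_i$. The result is a continuous path because $\diam B_j\to0$.

So the topological sphere $\Sigma=f(\partial B_i)$ does not disconnect
$\Lambda'$. By the Jordan--Brouwer theorem, $S^m\setminus\Sigma$ has two
components, each with frontier $\Sigma$, and one of them must miss $\Lambda'$.
It is then a component $B'_j$ of $S^m\setminus\Lambda'$, so
$\Sigma=\partial B'_j$. The same argument applies to $f^{-1}$.
\finedimo

\paragraph{Reflecting in the peripheral spheres}
Let $\sigma_i$ be the reflection in $\partial B_i$. For a word
$a=i_1\dots i_l$ with no two consecutive letters equal, put $|a|=l$ and
\[
w_a=\sigma_{i_1}\cdots\sigma_{i_l},\qquad
B_a=\sigma_{i_1}\cdots\sigma_{i_{l-1}}(B_{i_l}).
\]
Define $w'_a$ and $B'_a$ in the same way, and let $w_\emptyset,w'_\emptyset$ be
the identity. Two balls $B_a,B_b$ are nested if one word begins with the other,
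and are disjoint otherwise. The complement of $\bigcup_{|a|=l}B_a$ is
$\bigcup_{|a|<l}w_a(\Lambda)$. So a point outside the set
\[
Z=\bigcup\nolimits_a w_a(\Lambda),
\]
which has measure zero, lies in exactly one $B_a$ with $|a|=l$, for each
$l\geqslant1$.

Only finitely many $B_a$ have diameter larger than a given $\varepsilon>0$.
Indeed, consider the region of $\matH^{m+1}$ outside the closed half-spaces over
the $B_i$. Each $w_a$ with $a\neq\emptyset$ moves it into one of these
half-spaces, so the $w_a$ form a discrete group. The reflections in the spheres
$\partial B_a$ are distinct elements of this group, so their mirrors are locally
finite in $\matH^{m+1}$. Since every $B_a$ misses $B_1$ or $B_2$, the assertion
follows. It holds for the $B'_a$ as well.

\begin{lemma}\label{extension:lemma}
There is a continuous map $F:S^m\to S^m$ which equals $w'_afw_a^{-1}$ on each
$w_a(\Lambda)$, and sends each $\overline{B}_a$ into $\overline{B}{}'_a$.
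\end{lemma}
\dimo
Let $F_1$ extend $f$ by coning $f|_{\partial B_i}$ to a map
$\overline B_i\to\overline B{}'_i$. Inductively, let $F_{l+1}$ equal $f$ on
$\Lambda$ and $\sigma'_iF_l\sigma_i$ on $\overline B_i$. Each $F_l$ sends
$\overline B_i$ into $\overline B{}'_i$, and is continuous because the diameters
of the $B_i$ and $B'_i$ tend to $0$. By induction, $F_l=w'_afw_a^{-1}$ on
$w_a(\Lambda)$ for $|a|<l$, and $F_l(\overline B_a)\subset\overline B{}'_a$ for
$|a|\leqslant l$. So all later maps differ from $F_l$ by at most
$\max_{|a|=l}\diam B'_a$, and the $F_l$ converge uniformly to the required map.
\finedimo

\paragraph{The length--area estimate}
Let $L_{ij}$ be the distance between the hyperplanes of $\matH^{m+1}$ bounded by
$\partial B_i$ and $\partial B_j$, and define $L'_{ij}$ likewise. The next
proposition is the heart of the proof.

\begin{prop}\label{length:prop}
We have $L'_{ij}=L_{ij}$ for all $i\neq j$.
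\end{prop}
\dimo
The distance vanishes exactly for tangent spheres, and $f$ preserves tangency.
By symmetry it suffices to prove $L'\leqslant L$ when $L=L_{12}$ and
$L'=L'_{12}$ are positive. After M\"obius changes of coordinates, the
complements of $B_1\cup B_2$ and $B'_1\cup B'_2$ are the annuli
\[
A=\{1\leqslant|x|\leqslant e^L\},\qquad A'=\{1\leqslant|y|\leqslant e^{L'}\}
\]
of $\matR^m$. The map $F$ sends $A$ into $A'$, the inner sphere to the inner
sphere and the outer one to the outer one. Write $x=e^t\theta$ with
$\theta=\pi(x)\in S^{m-1}$, and let $\nu=dt\,d\theta=|x|^{-m}dx$. We have to
show that $\nu(A')\leqslant\nu(A)$.

For $y\in A'$, let $h(y)$ be the first point of $A$, on the ray from $0$ through
$y$, at which $|F|=|y|$. It exists by the intermediate value theorem. The
function $|h|$ is lower semicontinuous, so $h:A'\to A$ is a Borel map. Let
$\mu=h_\ast\nu$, a measure on $A$ of total mass $\nu(A')$. If $h(y)\in E$, then
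$\pi(y)\in\pi(E)$ and $|y|$ is a value of $|F|$ on $E$. Hence, for open or
closed $E\subset A$,
\begin{equation}\label{mu:eq}
\mu(E)\leqslant\vol(\pi(E))\cdot\osc_E\log|F|
\leqslant C(\diam E)^{m-1}\diam F(E),
\end{equation}
where $\vol$ is the measure $d\theta$ and $\osc$ is the oscillation.

\smallskip
\emph{Step 1: $\mu$ is absolutely continuous.}
On each $w_a(\Lambda)$ the map $F$ has null graph, so~\eqref{mu:eq} gives
$\mu(Z\cap A)=0$. Let $Y\subset A\setminus Z$ be a Borel set with $\nu(Y)=0$,
and let $U\subset A$ be an open set containing $Y$. The maximal balls $B_a$
contained in $U$ are disjoint and cover $Y$. The corresponding $B'_a$ are
disjoint and lie in $A'$. By~\eqref{mu:eq} and H\"older's inequality,
\[
\mu(Y)\leqslant C\Big(\sum(\diam B_a)^m\Big)^{1-\frac1m}
\Big(\sum(\diam B'_a)^m\Big)^{\frac1m}
\leqslant C\,\nu(U)^{1-\frac1m}\,\nu(A')^{\frac1m}.
\]
Since $m>1$ and $\nu(U)$ can be taken arbitrarily small, $\mu(Y)=0$. Thus
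$\mu=v\,\nu$ for some $v\in L^1(A)$.

\smallskip
\emph{Step 2: a sharp bound for $v$.}
For $x\in A\setminus Z$, let $B=B_a$ be the ball with $|a|=l$ containing $x$,
let $B'=B'_a$, and set $J_l(x)=\nu(B')/\nu(B)$. We claim that
\begin{equation}\label{density:eq}
v(x)^m\leqslant\liminf_{l\to\infty}J_l(x)
\end{equation}
if $x$ is a Lebesgue point of $v$. Let $b,b'$ be the Euclidean centres of
$B,B'$, and let $\rho|b|$, $\rho'|b'|$ be their radii. As $l\to\infty$ we have
$\rho,\rho'\to0$, and so $J_l(x)=(1+o(1))(\rho'/\rho)^m$.

Fix $\varepsilon\in(0,1)$, and let $T$ be the union of the chords cut from $B$
by those rays from $0$ which pass at distance less than $\varepsilon\rho|b|$
from $b$. Each chord has Euclidean length at least
$2\rho|b|\sqrt{1-\varepsilon^2}$, and $F(T)\subset\overline B{}'$. Integrating
along the rays, and using the first inequality in~\eqref{mu:eq}, we get
\[
\nu(T)\geqslant\vol(\pi(T))\,\frac{2\rho\sqrt{1-\varepsilon^2}}{1+\rho},
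\qquad
\mu(T)\leqslant\vol(\pi(T))\,\log\frac{1+\rho'}{1-\rho'}.
\]
Consequently
\[
\frac{\mu(T)}{\nu(T)}\leqslant
\frac{1+o(1)}{\sqrt{1-\varepsilon^2}}\,J_l(x)^{1/m}.
\]
The set $T$ lies in the ball of radius $2\rho|b|$ about $x$, and contains a ball
of radius $\varepsilon\rho|b|$. Since $x$ is a Lebesgue point, it follows that
$\mu(T)/\nu(T)\to v(x)$. Letting $l\to\infty$ and then $\varepsilon\to0$
gives~\eqref{density:eq}.

\smallskip
\emph{Step 3: integration.}
The balls $B'_a$ with $|a|=l$ are disjoint, so
$\int_AJ_l\,d\nu\leqslant\nu(A')$. As~\eqref{density:eq} holds almost
everywhere, Fatou's lemma gives $\int_Av^m\,d\nu\leqslant\nu(A')$. By H\"older's
inequality,
\[
\nu(A')=\int_Av\,d\nu\leqslant\nu(A')^{\frac1m}\,\nu(A)^{1-\frac1m},
\]
that is, $\nu(A')\leqslant\nu(A)$.
\finedimo

\paragraph{From distances to an isometry}
Identify $\xi\in S^m$ with the isotropic line through $(\xi,1)$ in the Minkowski
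space $\matR^{m+1,1}$. Let $e_i$ be the vector such that
$\langle e_i,e_i\rangle=1$ and $B_i=\{\xi:\langle(\xi,1),e_i\rangle>0\}$, and
define $e'_i$ likewise. Since the balls are disjoint,
$\langle e_i,e_j\rangle=-\cosh L_{ij}$ for $i\neq j$. If a sequence of balls
$B_i$ shrinks to a point $\xi$, then the $e_i$ tend to infinity and the lines
$\matR e_i$ converge to $\xi$.

\begin{lemma}\label{span:lemma}
In a Schottky set $\Lambda$ of measure zero, every point is the limit of a
sequence of distinct balls $B_i$, and the $e_i$ span $\matR^{m+1,1}$.
\end{lemma}
\dimo
At most two closed balls $\overline B_i$ contain a given $\xi\in\Lambda$. They
do not cover any neighbourhood of $\xi$, because no two of the balls are
complementary. As $\Lambda$ has empty interior, every neighbourhood of $\xi$
meets infinitely many $B_i$. It follows that the span of the $e_i$ contains
$(\xi,1)$ for all $\xi\in\Lambda$. These vectors span $\matR^{m+1,1}$, because
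$\Lambda$ contains two distinct round $(m-1)$-spheres.
\finedimo

We can now prove Theorem~\ref{schottky:teo}. By Proposition~\ref{length:prop}
and Lemma~\ref{span:lemma}, the families $(e_i)$ and $(e'_i)$ have the same Gram
matrix and both span $\matR^{m+1,1}$. So there is a linear isometry $g$ with
$g(e_i)=e'_i$ for all $i$, and it acts on $S^m$ as a M\"obius map. Given
$\xi\in\Lambda$, take distinct balls $B_i$ shrinking to $\xi$. The $B'_i$ shrink
to $f(\xi)$ by the continuity of $f$. Passing to the limit in
$g(\matR e_i)=\matR e'_i$ gives $g(\xi)=f(\xi)$.
\finedimo

\section{Main results}\label{main:section}

\paragraph{Quasi-isometries are close to isometries}
We prove Theorem~\ref{near:teo}, assuming as before that $\varphi(1)=1$. By
Proposition~\ref{null:prop} and Theorem~\ref{schottky:teo}, the map
$f:\Lambda_1\to\Lambda_2$ is induced by some $g\in\Isom(\matH^n)$. This $g$
matches the complementary balls of the two limit sets, hence the half-spaces
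over them, so $g(\Nt_1)=\Nt_2$.

Fix three distinct points of $\Lambda_1$. The isometry
$\varphi(\gamma)^{-1}g\gamma$ agrees with $\overline\varphi_\gamma$ on
$\Lambda_1$. By the equicontinuity of the $\overline\psi_\gamma$, it sends the
three points to points whose mutual distances are bounded below in terms of $k$
alone. The isometries with this property form a compact set, so they move $o$
by at most some $r=r(k)$. Thus $d(g\gamma o,\varphi(\gamma)o)\leqslant r$.
\finedimo

\paragraph{Quasi-isometry implies commensurability}

\begin{lemma}\label{discrete:lemma}
If $N$ is admissible, then $\Isom(\Nt)$ is discrete and contains $\Gamma$ with
finite index.
\end{lemma}
\dimo
The limit set has measure zero, by Proposition~\ref{null:prop} applied to the
identity. So $\Isom(\Nt)$ permutes a discrete spanning set of vectors, namely
the $e_i$, and is therefore discrete. Choose a small ball $U\subset\Nt$ whose
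translates under $\Isom(\Nt)$ are disjoint. Distinct cosets of $\Gamma$ give
disjoint copies of $U$ in $N$, so the index is at most $\vol N/\vol U$.
\finedimo

We now prove Theorem~\ref{main:teo}. By Theorem~\ref{near:teo}, after a
conjugation we have $\Nt_1=\Nt_2=\Nt$. Both $\Gamma_1$ and $\Gamma_2$ have
finite index in $\Isom(\Nt)$, and hence so does their intersection. The manifold
$\Nt/(\Gamma_1\cap\Gamma_2)$ is a finite Riemannian covering of $N_1$ and of
$N_2$.
\finedimo

\paragraph{Quasi-isometric rigidity}
Corollary~\ref{rigid:cor} follows in the usual way. Let $\varphi:G\to\Gamma$ be
a quasi-isometry with pseudo-inverse $\psi$. For $u\in G$, the maps
$\gamma\mapsto\varphi(u\psi(\gamma))$ are quasi-isometries of $\Gamma$ with a
common constant, so Theorem~\ref{near:teo} provides isometries
$\Theta(u)\in\Isom(\Nt)$ uniformly close to them. Two isometries at bounded
distance on $\Gamma o$ agree on $\Lambda$, and so coincide. Therefore $\Theta$
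is a homomorphism. Since $d(\Theta(u)o,\varphi(u)o)$ is bounded, $\Theta$ has
finite kernel and $\Theta(G)o$ is at finite Hausdorff distance from $\Gamma o$.
By Lemma~\ref{discrete:lemma}, $\Theta(G)$ then has finite index in
$\Isom(\Nt)$, as does $\Gamma$.
\finedimo

\paragraph{Where the hypotheses are used}
The inequality $n\geqslant3$ is needed in Section~\ref{schottky:section}, for
Lemma~\ref{spheres:lemma} and for the two applications of H\"older's inequality.
The compactness of $\partial N$ when $n=3$ enters only in the last sentence of
the proof of Lemma~\ref{cauchy:lemma}, where we walk around a cube in
$\matZ^q$. The examples in~\cite[Section 5]{Fri} show that this hypothesis
cannot be dropped.

\end{document}
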